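# Optimal finitary completeness for refinement types over Scott domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riba and Donadille gave a finitary refinement type system for FPC that is complete for a polarised family of Scott-open specifications, and asked for an extension to liveness. We give a finitary system for the same calculus and semantics. Every semi-decidable property of programs has a formula for which this system is complete. Every other sound specification, including liveness at arbitrary types, is derivable from one true sentence of second-order arithmetic, computed from the judgement. We prove that neither statement can be improved.

## 1. Introduction

### Previous results

Abramsky's domain logic [Ab] is finitary and complete for compact-open properties. Bonsangue and Kok [BK] and Riba and Kejikian [RK] reach all upward-closed properties, using rules with infinitely many premises. The finitary system of Jaber and Riba [JR] handles liveness for guarded programs, but has no completeness theorem.

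The best finitary result in this line is Positive Completeness, due to Riba and Donadille [RD, Theorem 5.17]: every sound judgement with a negative context and a positive conclusion is derivable. Their positive formulae allow least fixpoints and their negative formulae allow greatest fixpoints. Alternations such as $\Box\Diamond$ are excluded. In [RD, §6] they ask for a complete finitary system that covers liveness.

Relative completeness in the sense of Cook [Co] is known for other higher-order logics. Honda, Berger and Yoshida [HBY] obtain it for call-by-value Hoare logics, and Unno, Satake and Terauchi [UST] for refinement types of nondeterministic programs. Reus and Streicher [RS] obtain it for an extension of LCF in the Scott model of PCF, relative to the theory of Baire space. These results do not concern the logic of [RD] over recursive types.

### New results

Section 3 defines a sound system **S** whose derivations are finite and mechanically checkable. Its logic contains that of [RD] with all polarity restrictions removed. It adds negation, arithmetic on indices, indexed basic formulae and a universal modality.

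For $P\subseteq[\![\tau]\!]$, let $\mathrm{Prog}(P)$ be the set of closed terms $M:\tau$ with $[\![M]\!]\in P$. An effective proof system can be sound and complete for $P$ only if $\mathrm{Prog}(P)$ is computably enumerable (c.e.).

**Theorem A (unconditional completeness).**

1. Every sound judgement $x_1:\psi_1,\dots,x_r:\psi_r\vdash M:\varphi$ with closed negative $\psi_i$ and closed positive $\varphi$ is derivable. Our polarised formulae (§6) include those of [RD], and our positive formulae are strictly more expressive.
2. Let $P$ be upward closed. Then $\mathrm{Prog}(P)$ is c.e. if and only if $\mathrm{Prog}(P)=\mathrm{Prog}([\![\varphi]\!])$ for some closed positive $\varphi$.
3. For every $P$ with $\mathrm{Prog}(P)$ c.e., there is a closed $\varphi$ such that, for all closed $M$,
$$[\![M]\!]\in P\iff[\![M]\!]\in[\![\varphi]\!]\iff{}\vdash M:\varphi\text{ is derivable}.$$

**Theorem B (all specifications).**

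1. From a closed term $M$ one can compute a formula $\chi_M$ such that $[\![\chi_M]\!]=\{[\![M]\!]\}$ and $\vdash M:\chi_M$ is derivable.
2. From any judgement $J$ one can compute a sentence $\widehat J$ of second-order arithmetic that is true exactly when $J$ is sound, and such that $J$ is derivable with $\widehat J$ as an extra axiom.
3. Suppose $J$ contains no realizability implication, universal modality or set quantifier. Then $\widehat J$ can be replaced by the statement that one primitive recursive tree is well-founded. This covers $x:\psi\vdash M:\varphi$ for all LTL or CTL formulae $\psi,\varphi$ on Boolean streams or trees, and all terms $M$.

**Theorem C (the extra axiom is necessary).** Use only the formulae of [RD], with polarity restrictions removed. Let $\mathsf t$ and $\mathsf f$ say that the head of a Boolean stream is true and false, respectively.

1. Soundness of $\vdash M:\Box\mathsf t$ is $\Pi^0_2$-hard, as is soundness of $\vdash M:\Box\Diamond\mathsf t$.
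2. Soundness of $x:\Box(\mathsf t\lor\mathsf f)\land\Box\Diamond\mathsf t\vdash M:\Diamond\mathsf t$ is $\Pi^1_1$-complete.
3. Soundness of arbitrary judgements is many-one equivalent to truth in second-order arithmetic.

So the question of [RD] has a negative answer if it asks for an effective system that is unconditionally complete for liveness. Theorem A gives unconditional completeness for every property that admits it. Theorem B covers the remaining specifications with an oracle of exactly the necessary complexity. Particular liveness proofs may need no oracle: §9 derives the opening example of [RD], which their logic cannot state.

Parts C(1) and C(2) are standard reductions (cf. [EGH, Ha]), included to locate the boundary. We also use ideas from information systems and the graph model [Sc1, Sc2], indexed types [XP], the universal modality [GP], characteristic formulae [HBY], the Rice–Shapiro theorem [Ro], and Kreisel's representation of analytical predicates by continuous functionals [Kr].

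## 2. Preliminaries

### The calculus

We use the calculus FPC and its Scott semantics as in [RD], with type-annotated terms. Types are the closed expressions built with $1,\times,+,\to$ and $\mathrm{rec}$.

The domain $[\![1]\!]$ is $\{\bot,\top\}$, and the term $\langle\rangle$ denotes $\top$. Products and function spaces are ordered pointwise. A sum is a disjoint union with a new least element, on which $\mathsf{case}$ returns $\bot$. The maps $\mathsf{fold}$ and $\mathsf{unfold}$ are inverse isomorphisms, and $\mathsf{fix}$ is the least fixpoint. We put
$$\mathsf{Bool}=1+1,\qquad \mathsf{Nat}=\mathrm{rec}\,\alpha.\,1+\alpha,\qquad \mathsf{Stream}\,\sigma=\mathrm{rec}\,\alpha.\,\sigma\times\alpha .$$

We need two standard facts.

**Fact 1** [RD, Appendix C]. Each $[\![\tau]\!]$ is a Scott domain. The finite elements are generated inductively from $\bot$ and $\top$ by pairing, injections, $\mathsf{fold}$, and those finite joins of step functions $d_i\searrow e_i$ that exist. Such a join exists exactly when, for every subfamily whose $d_i$ are bounded, the $e_i$ are bounded.

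**Fact 2.** In a Scott domain, let $(K_n)$ be a decreasing sequence of compact-open sets and $(V_n)$ an increasing sequence of open sets. If $\bigcap K_n\subseteq\bigcup V_n$, then $K_n\subseteq V_n$ for some $n$.

Indeed, well-filteredness [RD, Proposition 5.4] puts some $K_j$ inside $\bigcup V_n$, and $K_j$ is compact.

### Codes

Write $(a,b)$ for Cantor pairing, so $a,b\le(a,b)$ and $(0,0)=0$. Let $D_n$ be the set of positions of the ones in the binary expansion of $n$. Define $U_\tau(n)\subseteq[\![\tau]\!]$ by $U_\tau(0)=[\![\tau]\!]$ and

$$
\begin{aligned}
U_1(a+1)&=\{\top\},\\
U_{\sigma\times\tau}((a,b))&=U_\sigma(a)\times U_\tau(b),\\
U_{\tau_1+\tau_2}(2a+i)&=\mathsf{inj}_i\,U_{\tau_i}(a)\qquad(i=1,2),\\
U_{\mathrm{rec}\,\alpha.\tau}(a+1)&=\mathsf{fold}\,U_{\tau[\mathrm{rec}\,\alpha.\tau/\alpha]}(a),\\
U_{\sigma\to\tau}(n)&=\{f: f(U_\sigma(a))\subseteq U_\tau(b)\text{ for all }(a,b)\in D_n\}.
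\end{aligned}
$$

This is a lexicographic recursion on the number and the size of the type. We usually omit type subscripts.

By Fact 1 and induction, each $U(a)$ is either empty or equal to ${\uparrow}d_a$ for a finite element $d_a$. Conversely, every finite element is some $d_a$. We call $a$ a *code* of $d_a$. For a finite set $S$ of numbers, put $U(S)=\bigcap_{a\in S}U(a)$.

**Lemma 1.** The relations $U(S)=\emptyset$ and $U(S)\subseteq U(c)$ are decidable, uniformly in the type. Order, application, constructors and destructors are computable on codes of finite elements.

*Proof.* Recurse on the largest number involved and then on the size of the type. The questions are immediate if all numbers are $0$ or the type is $1$. At products, sums and recursive types they reduce to the components.

At a function type, let $G=\bigcup_{n\in S}D_n$. By Fact 1, $U(S)\ne\emptyset$ exactly when every $G'\subseteq G$ satisfies
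$$U(\{a:(a,b)\in G'\})\neq\emptyset\ \Longrightarrow\ U(\{b:(a,b)\in G'\})\ne\emptyset .$$
In that case the least element $f$ of $U(S)$ satisfies
$${\uparrow}f(d_a)=U(\{b':(a',b')\in G,\ U(a)\subseteq U(a')\}).$$
Now $U(S)\subseteq U(c)$ holds exactly when this set is contained in $U(b)$ for each $(a,b)\in D_c$ with $U(a)\ne\emptyset$.

The last display also lets us find a code of $f(d_a)$ by search. The other operations are read off the definition of $U$. ∎

### Arithmetic

Let $\mathsf Z_2$ be second-order arithmetic with full induction and comprehension, and with symbols for the primitive recursive functions. We call its formulae *constraints*. A *set term* is an expression $\{b:K\}$ with $K$ a constraint.

A *Σ-formula* is built from numerical equations, their negations and atoms $t\in X$, using $\land$, $\lor$, $\exists k$ and $\forall k<t$. A *Σ-term* is a set term given by a Σ-formula. Substituting Σ-terms for set variables preserves Σ-terms. The usual inductions on formulae give:

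* **(Σ1)** For each Σ-term $S(Y)$, $\mathsf Z_2$ proves that $S$ is monotone, and that $b\in S(Y)$ implies $b\in S(D_n)$ for some $D_n\subseteq Y$.
* **(Σ2)** Every true Σ-sentence is provable in $\mathsf Z_2$.

By Lemma 1 we can choose, effectively in the type, Σ-formulae $\mathrm{Inc}(a)$ and $c\sqsubseteq a$ that define $U(a)=\emptyset$ and $U(a)\subseteq U(c)$. Since decidable relations are representable, we can arrange that $\mathsf Z_2$ also refutes each false numerical instance of $\mathrm{Inc}$.

Put $\bar a=\{c:c\sqsubseteq a\}$. Let $\mathrm{Pt}(X)$ be the constraint
$$0\in X\ \land\ \forall a\in X\,(\neg\mathrm{Inc}(a)\land\bar a\subseteq X)\ \land\ \forall a,b\in X\,\exists c\in X\,(a\sqsubseteq c\land b\sqsubseteq c).$$
By algebraicity, $x\mapsto\mathrm{th}(x)=\{a:x\in U(a)\}$ is a bijection from $[\![\tau]\!]$ onto the sets satisfying $\mathrm{Pt}$. Also $\mathrm{th}(d_a)=\bar a$, and in particular $\mathrm{th}(\bot)=\bar0$.

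## 3. The system S

### Formulae

Let $t$ range over number terms, $v$ over number and set variables, and $p$ over typed fixpoint variables. Let $m$ range over $\pi_1,\pi_2,\mathsf{inj}_1,\mathsf{inj}_2,\mathsf{fold}$.

Under a valuation of its variables, a formula of type $\tau$ denotes a subset of $[\![\tau]\!]$. Formulae are built with $\mathsf{True},\mathsf{False},\neg,\land,\lor,\forall v,\exists v$, read classically, and the following constructs.

| Formula | Holds at $x$ when |
|---|---|
| $\mathsf{unit}$ (type $1$) | $x=\top$ |
| $\langle\pi_i\rangle\varphi$ | $\varphi$ holds at $\pi_i x$ |
| $\langle\mathsf{inj}_i\rangle\varphi$, $\langle\mathsf{fold}\rangle\varphi$ | $x=\mathsf{inj}_i\,y$, resp. $x=\mathsf{fold}\,y$, and $\varphi$ holds at $y$ |
| $\psi\Rightarrow\varphi$ (function types) | $x$ maps $[\![\psi]\!]$ into $[\![\varphi]\!]$ |
| $p$ | $x$ is in the value of $p$ |
| $\mu^tp.\varphi$, $\nu^tp.\varphi$ | $x$ is in the $t$-th iterate of $p\mapsto\varphi$ from $\emptyset$, resp. $[\![\tau]\!]$ |
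| an atom of $\mathsf Z_2$ (any type) | the atom is true |
| $\delta(t)$ | $x\in U_\tau(t)$ |
| $\mathsf A\psi$ (any type) | $\psi$ holds at every point of its own type |

Only the last three rows are absent from [RD]. As there, the arguments of the realizability implication $\Rightarrow$ have no free fixpoint variables. We require the same of $\mathsf A$. The symbol $\to$ between formulae is Boolean implication.

Every refinement type of [RD] is equivalent to a single formula of the same polarity [RD, Lemma 4.3], so we use formulae as types. On streams, put $\langle\mathsf{hd}\rangle=\langle\mathsf{fold}\rangle\langle\pi_1\rangle$ and $\bigcirc=\langle\mathsf{fold}\rangle\langle\pi_2\rangle$, and
$$\Diamond^k\varphi=\mu^kp.(\varphi\lor\bigcirc p),\qquad \Diamond\varphi=\exists k\,\Diamond^k\varphi,\qquad \Box\varphi=\forall k\,\nu^kp.(\varphi\land\bigcirc p).$$
The other LTL and CTL operators are defined in the same way. On $\mathsf{Nat}$, put $\langle\mathsf s\rangle=\langle\mathsf{fold}\rangle\langle\mathsf{inj}_2\rangle$. The set of numerals is defined by
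$$\mathsf{tot}=\exists k\,\mu^kp.(\langle\mathsf{fold}\rangle\langle\mathsf{inj}_1\rangle\mathsf{unit}\lor\langle\mathsf s\rangle p).$$

A formula is *rigid* if it is built from constraints and formulae $\mathsf A\psi$ by connectives and quantifiers. It is a formula at every type, and its truth does not depend on the point. For a set term $S$, put
$$[S]=\forall b\,(\delta(b)\leftrightarrow b\in S),\qquad {\downarrow}S=\forall b\,(\delta(b)\to b\in S).$$
These say that $\mathrm{th}(x)=S$ and that $\mathrm{th}(x)\subseteq S$.

### Deduction

Provability $\vdash\varphi$ is defined at each type, for formulae without free fixpoint variables.

* **(L)** Classical two-sorted predicate logic, with set quantifiers instantiable by set terms, and the axioms of $\mathsf Z_2$. Induction and comprehension apply to all formulae.
* **(G)** The axiom $\mathsf A\psi\to\psi$, and two rules for rigid $H$. From $H\to\psi$ infer $H\to\mathsf A\psi$. From $H$ at one type infer $H$ at any type.
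* **(M1)** $\mathsf A(\varphi\to\varphi')\land\langle m\rangle\varphi\to\langle m\rangle\varphi'$.
* **(M2)** $\langle m\rangle$ commutes with $\land,\lor,\forall v,\exists v$. Also $\langle m\rangle\mathsf{True}\to(\langle m\rangle\neg\varphi\leftrightarrow\neg\langle m\rangle\varphi)$.
* **(M3)** $\langle m\rangle\mathsf{True}$ for $m=\pi_1,\pi_2,\mathsf{fold}$, and $\neg(\langle\mathsf{inj}_1\rangle\mathsf{True}\land\langle\mathsf{inj}_2\rangle\mathsf{True})$.
* **(F1)** $\mathsf A(\psi'\to\psi)\land\mathsf A(\varphi\to\varphi')\land(\psi\Rightarrow\varphi)\to(\psi'\Rightarrow\varphi')$.
* **(F2)** $\psi\Rightarrow(-)$ commutes with $\mathsf{True},\land,\forall v$. The operation $(-)\Rightarrow\varphi$ turns $\mathsf{False},\lor,\exists v$ into $\mathsf{True},\land,\forall v$. Here $v$ is not free in the fixed argument.
* **(F3)** $\mathrm{Pt}(X)\to\big(([X]\Rightarrow\neg\varphi)\leftrightarrow\neg([X]\Rightarrow\varphi)\big)$.
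* **(F4)** $\mathrm{Pt}(X)\land([X]\Rightarrow\delta(b))\to\exists a\in X\,(\delta(a)\Rightarrow\delta(b))$.
* **(I)** $\neg\mu^0p.\varphi$ and $\nu^0p.\varphi$. For $\eta\in\{\mu,\nu\}$, $\ \eta^{t+1}p.\varphi\leftrightarrow\varphi[\eta^tp.\varphi/p]$.
* **(P1)** $\mathrm{Pt}(X)\leftrightarrow\neg\mathsf A\neg[X]$.
* **(P2)** $\neg\mathrm{Inc}(a)\to a\in\bar a\land\mathrm{Pt}(\bar a)$.
* **(D)** $\delta(0)$, and the defining clauses of $U$ at the appropriate types:

$$
\begin{gathered}
\delta(a+1)\leftrightarrow\mathsf{unit},\qquad
\delta((a,b))\leftrightarrow\langle\pi_1\rangle\delta(a)\land\langle\pi_2\rangle\delta(b),\\
\delta(2a+i)\leftrightarrow\langle\mathsf{inj}_i\rangle\delta(a),\qquad
\delta(a+1)\leftrightarrow\langle\mathsf{fold}\rangle\delta(a),\\
\delta(n)\leftrightarrow\forall a,b\,\big((a,b)\in D_n\to(\delta(a)\Rightarrow\delta(b))\big).
\end{gathered}
$$

### Typing

A judgement has the form $H\mid\Gamma\vdash M:\varphi$, where $H$ is a constraint and $\Gamma$ assigns formulae to term variables. Its formulae have no free fixpoint variables, and its underlying FPC judgement must be well typed. It is *sound* if, under every valuation satisfying $H$, the map $[\![M]\!]$ sends every environment satisfying $\Gamma$ into $[\![\varphi]\!]$.

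We omit $H$ when it is $\mathsf{True}$. In the rules we also omit the unchanged parts of $H$ and $\Gamma$. Let $C$ be the term $\mathsf{case}\,M\,[x_1\mapsto N_1\mid x_2\mapsto N_2]$.

| Rule | Premises | Conclusion |
|---|---|---|
| True | none | $M:\mathsf{True}$ |
| Var | none | $x:\psi\vdash x:\psi$ |
| Unit | none | $\langle\rangle:\mathsf{unit}$ |
| Abs | $x:\psi\vdash M:\varphi$ | $\lambda x.M:\psi\Rightarrow\varphi$ |
| App | $M:\psi\Rightarrow\varphi$ and $N:\psi$ | $MN:\varphi$ |
| Pair | $M:\varphi$ and $N:\psi$ | $\langle M,N\rangle:\langle\pi_1\rangle\varphi\land\langle\pi_2\rangle\psi$ |
| In | $M:\varphi$ | $m(M):\langle m\rangle\varphi$ for $m=\mathsf{inj}_i,\mathsf{fold}$ |
| Out | $M:\langle\pi_i\rangle\varphi$, resp. $M:\langle\mathsf{fold}\rangle\varphi$ | $\pi_iM:\varphi$, resp. $\mathsf{unfold}\,M:\varphi$ |
| Case | $M:\langle\mathsf{inj}_i\rangle\psi$ and $x_i:\psi\vdash N_i:\varphi$ | $C:\varphi$ |
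| Case⊥ | $M:\neg\langle\mathsf{inj}_1\rangle\mathsf{True}\land\neg\langle\mathsf{inj}_2\rangle\mathsf{True}$ | $C:[\bar0]$ |
| Fix | $x:\psi\vdash M:\varphi$ | $\mathsf{fix}\,x.M:\psi\to\varphi$ |
| Scott | $x:{\downarrow}S\vdash M:{\downarrow}S$ and $\vdash H\to\bar0\subseteq S$ | $\mathsf{fix}\,x.M:{\downarrow}S$ |

There are five structural rules.

* **(∧)** From $M:\varphi$ and $M:\varphi'$ infer $M:\varphi\land\varphi'$.
* **(∀)** From $M:\varphi$ infer $M:\forall v\,\varphi$, if $v$ is not free in $H,\Gamma$.
* **(∃)** From $H\land K\mid\Gamma,x:\psi\vdash M:\varphi$ infer $H\mid\Gamma,x:\exists v(K\land\psi)\vdash M:\varphi$, if $v$ is not free in $H,\Gamma,\varphi$.
* **(Split)** From a judgement under $H\land K$ and under $H\land\neg K$, infer it under $H$.
* **(Sub)** From $H'\mid(x_i:\psi_i')_i\vdash M:\varphi'$ infer $H\mid(x_i:\psi_i)_i\vdash M:\varphi$, given proofs of $H\to H'$, of each $H\land\psi_i\to\psi_i'$, and of $H\land\varphi'\to\varphi$.

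**Lemma 2 (soundness).** Provable formulae hold at all points under all valuations, and derivable judgements are sound. This remains so if true sentences of arithmetic are added as axioms.

*Proof.* At a fixed point of the domain, a formula is a predicate of its number and set variables, so (L) holds. The rules (G) hold because domains are nonempty and rigid formulae do not depend on the point. Each $\langle m\rangle$ is inverse image along a partial function, which gives (M1) and (M2).

If $\mathrm{Pt}(X)$ holds then $[X]$ denotes a singleton, and otherwise it denotes $\emptyset$. This gives (P1) and (F3). Axiom (F4) is continuity, and (P2) follows from $\bar a=\mathrm{th}(d_a)$.

Fix is sound because $\mathsf{fix}\,x.M$ denotes a fixpoint of the body. For Scott, the complement of ${\downarrow}S$ is the open set $\bigcup_{b\notin S}U(b)$, and $\bar0\subseteq S$ puts $\bot$ in ${\downarrow}S$. Hence all iterates from $\bot$, and their supremum, lie in ${\downarrow}S$. The remaining axioms and rules are immediate from the definitions. ∎

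## 4. Translating formulae into arithmetic

We now reason inside the deduction system. By (G), anything proved from rigid hypotheses may be prefixed by $\mathsf A$ and used at another type. By (M1) and (F1), we may therefore use rigid hypotheses under $\langle m\rangle$ and $\Rightarrow$. In particular, $\langle m\rangle\mathsf{True}\to(\langle m\rangle H\leftrightarrow H)$ is provable for rigid $H$.

Let the modalities act on codes by
$$\pi_1(a)=(a,0),\quad\pi_2(a)=(0,a),\quad\mathsf{inj}_i(a)=2a+i,\quad\mathsf{fold}(a)=a+1 .$$
Define the Σ-terms
$$X/m=\{a:m(a)\in X\},\qquad F\cdot X=\{b:\exists a\,(a\in X\land 2^{(a,b)}\in F)\}.$$

**Lemma 3.** The following are provable.

* (a) $\exists X[X]$, and $[X]\to\mathrm{Pt}(X)$, and $[X]\land[Y]\to X=Y$.
* (b) $[X]\to(\langle m\rangle\mathsf{True}\leftrightarrow0\in X/m)$, and $[X]\land\langle m\rangle\mathsf{True}\to\langle m\rangle[X/m]$.
* (c) $[F]\to([X]\Rightarrow[F\cdot X])$.
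* (d) $\forall Y(K\to([Y]\Rightarrow\varphi))\to\big((\exists Y(K\land[Y]))\Rightarrow\varphi\big)$, for a constraint $K$ and $Y$ not free in $\varphi$.

*Proof.* (a) The three claims follow from comprehension, from (G) and (P1), and from the definition of $[X]$.

(b) Axioms (D) and (M3) give $\langle m\rangle\delta(a)\leftrightarrow\delta(m(a))$. So $[X]$ implies $\langle m\rangle\delta(a)\leftrightarrow a\in X/m$. Take $a=0$ for the first claim, and use (M2) for the second.

(c) If $\neg\mathrm{Pt}(X)$, then $\mathsf A\neg[X]$, and the conclusion follows from (F1) and (F2). So assume $\mathrm{Pt}(X)$ and $[F]$. By (D), $2^{(a,b)}\in F$ is equivalent to $\delta(a)\Rightarrow\delta(b)$.

If $b\in F\cdot X$, then (F1) gives $[X]\Rightarrow\delta(b)$. Otherwise (F4) and (F3) give $[X]\Rightarrow\neg\delta(b)$. In both cases $[X]\Rightarrow(\delta(b)\leftrightarrow b\in F\cdot X)$. Quantify over $b$ using (F2).

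(d) The hypothesis gives $(K\land[Y])\Rightarrow\varphi$ when $K$ holds. When $K$ fails, the same formula follows from $\mathsf{False}\Rightarrow\varphi$. Apply (F2). ∎

**Lemma 4.** From a formula $\varphi$ without free fixpoint variables one can compute a constraint $\varphi^*(X)$, with $X$ fresh, such that
$$\vdash[X]\to(\varphi\leftrightarrow\varphi^*(X)).$$

*Proof.* To handle iteration, we translate at all components of a point at once. Let $w$ range over codes of finite words of modalities. Words act primitive recursively on codes, by $\varepsilon(a)=a$ and $(wm)(a)=w(m(a))$. With $X/w=\{a:w(a)\in X\}$, the theory $\mathsf Z_2$ proves $X/\varepsilon=X$ and $X/wm=(X/w)/m$.

Assign a fresh set variable $Y_p$ to each fixpoint variable $p$. We define a constraint $\varphi^\circ(X,w)$ for every formula, and put $\varphi^*(X)=\varphi^\circ(X,\varepsilon)$. The translation fixes arithmetic atoms and commutes with connectives and quantifiers. Its other clauses are

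$$
\begin{aligned}
p^\circ&:\ w\in Y_p,\qquad\quad \delta(t)^\circ:\ t\in X/w,\qquad\quad \mathsf{unit}^\circ:\ 1\in X/w,\\
(\langle m\rangle\varphi)^\circ&:\ 0\in X/wm\ \land\ \varphi^\circ(X,wm),\\
(\mathsf A\psi)^\circ&:\ \forall Y\,(\mathrm{Pt}(Y)\to\psi^*(Y)),\\
(\psi\Rightarrow\varphi)^\circ&:\ \forall Y\,\big(\mathrm{Pt}(Y)\land\psi^*(Y)\to\varphi^*((X/w)\cdot Y)\big),\\
(\eta^tp.\varphi)^\circ&:\ \exists Z\,(\mathrm{Rec}(Z)\land w\in Z_t).
\end{aligned}
$$

Here $Z_k=\{u:(k,u)\in Z\}$. The constraint $\mathrm{Rec}(Z)$ says that $Z_0$ is $\emptyset$ (for $\mu$) or $\mathbb N$ (for $\nu$), and that for all $k$,
$$Z_{k+1}=\{u:\varphi^\circ(X,u)[Z_k/Y_p]\}.$$
The theory $\mathsf Z_2$ proves that exactly one such $Z$ exists. Its finite initial sequences exist uniquely by induction, and comprehension combines them.

Write $\theta\approx S$ for the rigid formula
$$\forall w\,\mathsf A\big([X/w]\to(\theta\leftrightarrow w\in S)\big),$$
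where $[X/w]$ is taken at the type of $\theta$. We prove the following claim by induction on $\varphi$. For all formulae $\theta_p$ without free fixpoint variables, one for each free fixpoint variable $p$ of $\varphi$,
$$\vdash\ \bigwedge_p(\theta_p\approx Y_p)\ \to\ \varphi[\theta_p/p]_p\approx\{w:\varphi^\circ(X,w)\}.$$
The lemma is the instance $w=\varepsilon$.

Atoms, variables, connectives and quantifiers are immediate.

*Modalities.* Assume $[X/w]$. If $0\notin X/wm$, both sides fail by Lemma 3(b). Otherwise $\langle m\rangle[X/wm]$ holds. Apply the induction hypothesis at $wm$ under $\langle m\rangle$, and then use (M2).

*Universal modality.* The hypotheses $\mathsf A\psi$ and $\neg\psi^*(Y)$ prove $\mathsf A\neg[Y]$, and hence $\neg\mathrm{Pt}(Y)$. Conversely, the rigid formula $(\mathsf A\psi)^\circ$ proves $\psi$ by Lemma 3(a), and so proves $\mathsf A\psi$.

*Realizability implication.* Put $F=X/w$ and assume $[F]$. Let $K$ be $\mathrm{Pt}(Y)\land\psi^*(Y)$.

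Suppose $\psi\Rightarrow\varphi$ and $K$. Then $\mathsf A([Y]\to\psi)$, so $[Y]\Rightarrow\varphi$. If $\varphi^*(F\cdot Y)$ failed, Lemma 3(c) and the induction hypothesis would give $[Y]\Rightarrow\neg\varphi$, contradicting (F3).

Conversely, $(\psi\Rightarrow\varphi)^\circ$ and Lemma 3(c) give $\forall Y(K\to([Y]\Rightarrow\varphi))$. Since $\vdash\psi\to\exists Y(K\land[Y])$, Lemma 3(d) gives $\psi\Rightarrow\varphi$.

*Iteration.* Take $Z$ with $\mathrm{Rec}(Z)$. For fresh $k$, let $\chi(k)$ be $\eta^kp.\varphi$ with the other fixpoint variables substituted. We prove $\chi(k)\approx Z_k$ by the induction axiom on $k$. The base is (I). The step is (I) together with the claim for $\varphi$, taking $\theta_p=\chi(k)$ and $Y_p=Z_k$. Finally put $k=t$. ∎

## 5. Principal types and Theorem B

For a term $M$ with variables among $x_1,\dots,x_r$, define a Σ-term $E_M(X_1,\dots,X_r)$ as follows. We display only the argument that corresponds to a newly bound variable.

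$$
\begin{aligned}
E_{x_i}&=X_i,& E_{\langle\rangle}&=\mathbb N,\\
E_{MN}&=E_M\cdot E_N,& E_{\langle M,N\rangle}&=\{(a,b):a\in E_M\land b\in E_N\},\\
E_{\pi_iM}&=E_M/\pi_i,& E_{\mathsf{unfold}\,M}&=E_M/\mathsf{fold},
\end{aligned}
$$

$$
\begin{aligned}
E_{m(M)}&=\{0\}\cup\{m(a):a\in E_M\}\qquad(m=\mathsf{inj}_i,\mathsf{fold}),\\
E_{\lambda x.M}&=\{n:\forall(a,b)\in D_n\ (\mathrm{Inc}(a)\lor b\in E_M(\bar a))\},\\
E_C&=\bar0\cup\bigcup_{i=1,2}\{b:i\in E_M\land b\in E_{N_i}(E_M/\mathsf{inj}_i)\}.
\end{aligned}
$$

Finally, $b\in E_{\mathsf{fix}\,x.M}$ says that there is a finite sequence $b_0,\dots,b_l=b$ with
$$b_j\in\bar0\cup E_M(\{b_i:i<j\})\quad\text{for all }j\le l.$$

The theory $\mathsf Z_2$ proves that $E_{\mathsf{fix}\,x.M}$ is the least set $Z$ with $\bar0\cup E_M(Z)\subseteq Z$. Closure follows from (Σ1) by concatenating finitely many witnessing sequences. Leastness follows by induction along a sequence.

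**Proposition 5.** The judgement $x_1:[X_1],\dots,x_r:[X_r]\vdash M:[E_M]$ is derivable.

*Proof.* Induct on $M$. Variables use Var. For the unit, pairs, injections and $\mathsf{fold}$, apply the corresponding rule. Its conclusion implies the required formula by (D) and (M1)–(M3). Projections and $\mathsf{unfold}$ use Lemma 3(b), and application uses Lemma 3(c).

*Abstraction.* The induction hypothesis, Abs and (∀) give
$$\lambda x.M:\forall Y\,([Y]\Rightarrow[E_M(Y)]).$$
By (D), it suffices to deduce from this formula that
$$(\delta(a)\Rightarrow\delta(b))\ \leftrightarrow\ \mathrm{Inc}(a)\lor b\in E_M(\bar a).$$

Let $K$ be $\mathrm{Pt}(Y)\land a\in Y$, so that $\vdash\delta(a)\to\exists Y(K\land[Y])$. Assume the right side. Under $K$ we have $\neg\mathrm{Inc}(a)$ and $\bar a\subseteq Y$. Hence $b\in E_M(Y)$ by (Σ1), and so $[Y]\Rightarrow\delta(b)$. Lemma 3(d) gives the left side.

Now assume the right side fails. Then $a\in\bar a$ and $\mathrm{Pt}(\bar a)$ by (P2). Taking $Y=\bar a$ gives $[\bar a]\Rightarrow\neg\delta(b)$. The left side would give $[\bar a]\Rightarrow\delta(b)$, contradicting (F3).

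*Case.* The induction hypothesis gives $x_i:[Y]\vdash N_i:[E_{N_i}(Y)]$. We may replace $Y$ by any set term $S$ in which $Y$ is not free. To do so, apply (Sub) under the constraint $Y=S$, then (∃), then (Sub) with $[S]\to\exists Y(Y=S\land[Y])$.

Use (Split) on the constraints $1\in E_M$ and $2\in E_M$.

* If neither holds, then $E_C=\bar0$ and Case⊥ applies.
* If only $i\in E_M$ holds, Lemma 3(b) gives $M:\langle\mathsf{inj}_i\rangle[E_M/\mathsf{inj}_i]$. So Case gives $C:[E_{N_i}(E_M/\mathsf{inj}_i)]$. By Lemma 3(a), this formula implies that the set in brackets contains $\bar0$, and hence that it equals $E_C$.
* If both hold, $[E_M]$ is contradictory by (M3), so $M:\langle\mathsf{inj}_1\rangle\mathsf{False}$. Any judgement with $x_1:\mathsf{False}$ in its context follows from True, (Sub) and (∃), taking $K$ to be $0=1$. So Case applies.

*Fixpoint.* Put $Z=E_{\mathsf{fix}\,x.M}$. The induction hypothesis, Fix and (∀) give
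$$\mathsf{fix}\,x.M:\forall Y\,([Y]\to[E_M(Y)]).\tag{1}$$

Under the constraint $Y\subseteq Z$ we have $E_M(Y)\subseteq Z$, and so $x:[Y]\vdash M:{\downarrow}Z$. Since $\vdash{\downarrow}Z\to\exists Y(Y\subseteq Z\land[Y])$, rules (∃) and (Sub) give $x:{\downarrow}Z\vdash M:{\downarrow}Z$. Then Scott gives
$$\mathsf{fix}\,x.M:{\downarrow}Z.\tag{2}$$

The formulae in (1) and (2) together imply $[Z]$. Indeed, take $Y$ with $[Y]$. Lemma 3(a) and (1) give $\bar0\subseteq Y=E_M(Y)$, so $Z\subseteq Y$. Formula (2) gives $Y\subseteq Z$. ∎

**Proof of Theorem B.** For (1), take $\chi_M=[E_M]$. It denotes at most one point, and it contains $[\![M]\!]$ by Proposition 5 and soundness.

For (2), let $J$ be $H\mid x_1:\psi_1,\dots,x_r:\psi_r\vdash M:\varphi$. Choose fresh $X_i$, and let $K_i$ be $\mathrm{Pt}(X_i)\land\psi_i^*(X_i)$. Define $\widehat J$ as the universal closure of
$$H\land K_1\land\dots\land K_r\ \to\ \varphi^*(E_M(X_1,\dots,X_r)).$$

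Soundness, applied to Lemma 4, shows that a formula $\theta$ holds at $u$ exactly when $\theta^*(\mathrm{th}(u))$ is true. Applied to Proposition 5, it shows that
$$E_M(\mathrm{th}(u_1),\dots,\mathrm{th}(u_r))=\mathrm{th}([\![M]\!](u_1,\dots,u_r)).\tag{3}$$
Hence $\widehat J$ is true exactly when $J$ is sound.

From $\widehat J$, Lemma 4 proves $H\land\bigwedge_i K_i\land[E_M]\to\varphi$. Proposition 5 and (Sub) then give
$$H\land\textstyle\bigwedge_iK_i\mid(x_i:[X_i])_i\vdash M:\varphi .$$
Apply (∃) for each $i$, and then (Sub) with $\vdash\psi_i\to\exists X_i(K_i\land[X_i])$. The result is $J$.

For (3), we use two theorems of $\mathsf Z_2$. The first is $\Sigma^1_1$ choice [Si, §V.8]. It implies that the provably $\Delta^1_1$ constraints are closed under number quantifiers as well as Boolean operations. The second is the Kleene normal form [Si, §V.1]: each $\Pi^1_1$ sentence is, effectively, equivalent to the well-foundedness of a primitive recursive tree.

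Under the hypothesis of (3), each $\theta^\circ$ is provably $\Delta^1_1$, by induction on $\theta$. In the iteration case, existence and uniqueness of $Z$ give the second form $\forall Z(\mathrm{Rec}(Z)\to w\in Z_t)$. Since $H$, $\mathrm{Pt}$ and $E_M$ have no set quantifiers, $\widehat J$ is provably equivalent to a $\Pi^1_1$ sentence. Apply the normal form. ∎

In particular, $J$ is derivable outright whenever $\mathsf Z_2$ proves $\widehat J$.

## 6. Positive completeness: Theorem A(1)

The *positive* and *negative* formulae are defined together.

* Both classes contain $\mathsf{True}$, $\mathsf{False}$, $\mathsf{unit}$, $\delta(t)$, $t=t'$, $t\ne t'$ and the fixpoint variables.
* Both are closed under $\land$, $\lor$, $\langle m\rangle$, $\mu^t$ and $\nu^t$.
* Positive formulae are closed under $\exists k$, and negative formulae under $\forall k$, for number variables $k$.
* If $\psi$ and $\varphi$ have opposite polarities, then $\psi\Rightarrow\varphi$ has the polarity of $\varphi$.

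These rules include those of [RD]. We impose no monotonicity condition on quantified variables.

A *basic* formula is a finite, possibly empty, disjunction of formulae $\delta(n)$ with numerals $n$. It denotes a compact-open set.

**Lemma 6.** Up to provable equivalence, the basic formulae include $\mathsf{True}$ and $\mathsf{unit}$ and are closed under $\land$, $\lor$, $\langle m\rangle$ and $\Rightarrow$.

*Proof.* Only $\land$ and $\Rightarrow$ need an argument.

For $\land$, we show that $\delta(a)\land\delta(b)$ is equivalent to $\mathsf{False}$ or to some $\delta(c)$. Induct on $a+b$ and then on the size of the type. The claim is clear if $a=0$, if $b=0$, or at type $1$. At products, sums and recursive types, (D) and (M2) reduce it to the components, except that different injections give $\mathsf{False}$. At function types take $D_c=D_a\cup D_b$.

For $\Rightarrow$, by (F2) it suffices to treat $\delta(a)\Rightarrow\bigvee_j\delta(b_j)$. If $U(a)=\emptyset$, then $\mathrm{Inc}(a)$ is provable. Hence so is $\neg\delta(a)$, by Lemma 3(a), and the formula is equivalent to $\mathsf{True}$.

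Otherwise $a\in\bar a$ and $\mathrm{Pt}(\bar a)$ are provable. We claim that the formula is equivalent to $\bigvee_j(\delta(a)\Rightarrow\delta(b_j))$, which is equivalent to a basic formula by (D). One direction is (F1).

For the other, the formula implies $[\bar a]\Rightarrow\bigvee_j\delta(b_j)$. By (F2) and (F3), $[\bar a]\Rightarrow\delta(b_j)$ holds for some $j$. By (F4), $\delta(c)\Rightarrow\delta(b_j)$ holds for some $c\sqsubseteq a$. Lemma 3(a) gives $\mathsf A(\delta(a)\to\delta(c))$, and (F1) finishes the proof. ∎

Call a closed formula $\varphi$ *inner* if there are basic $B_n$ with $\vdash B_n\to\varphi$ whose denotations increase with union $[\![\varphi]\!]$. Call it *outer* if there are basic $B_n$ with $\vdash\varphi\to B_n$ whose denotations decrease with intersection $[\![\varphi]\!]$. Both notions are invariant under provable equivalence.

**Lemma 7.** Closed positive formulae are inner, and closed negative formulae are outer.

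*Proof.* Induct on the formula, proving the claim for all its closed instances. Number variables are replaced by numerals. Fixpoint variables are replaced by inner formulae in the positive case and by outer formulae in the negative case.

Closed atoms are provably equivalent to basic formulae. For $\land$, $\lor$ and $\langle m\rangle$, apply the operation termwise and use Lemma 6.

For $\exists k\,\varphi$, let $(B^j_n)_n$ approximate $\varphi[j/k]$ and take $\bigvee_{j\le n}B^j_n$. For $\forall k\,\varphi$, take $\bigwedge_{j\le n}B_n^j$.

For $\eta^tp.\varphi$, the closed term $t$ provably equals a numeral. Induct on that numeral, using (I) and the hypothesis for $\varphi$.

For $\psi\Rightarrow\varphi$, let $(B_n)$ and $(C_n)$ approximate $\psi$ and $\varphi$, and take $B_n\Rightarrow C_n$. The required implications follow from (F1). In the positive case, suppose that $f$ maps $\bigcap[\![B_n]\!]$ into $\bigcup[\![C_n]\!]$. Fact 2, with $V_n=f^{-1}[\![C_n]\!]$, puts $f$ in some $[\![B_n\Rightarrow C_n]\!]$. In the negative case, monotonicity of the sequences shows that $f$ maps $\bigcup[\![B_n]\!]$ into $\bigcap[\![C_n]\!]$ exactly when it maps each $[\![B_n]\!]$ into $[\![C_n]\!]$. ∎

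**Proof of Theorem A(1).** Let $(B^i_n)_n$ approximate $\psi_i$, and let $(C_n)$ approximate $\varphi$. Apply Fact 2 to $\prod_i[\![B^i_n]\!]$ and $[\![M]\!]^{-1}[\![C_n]\!]$. It gives an $n$ for which the judgement
$$J':\qquad(x_i:B^i_n)_i\vdash M:C_n$$
is sound. By (Sub) and Theorem B(2), it suffices to prove $\widehat{J'}$ in $\mathsf Z_2$.

The sentence $\widehat{J'}$ amounts to finitely many statements, one for each choice of disjuncts $\delta(a_i)$ of the $B_n^i$. Each says: if $\mathrm{Pt}(X_i)$ and $a_i\in X_i$ for all $i$, then $b\in E_M(X_1,\dots,X_r)$ for some disjunct $\delta(b)$ of $C_n$.

If some $U(a_i)$ is empty, then $\mathrm{Inc}(a_i)$ is provable and refutes the hypothesis. Otherwise $[\![M]\!](d_{a_1},\dots,d_{a_r})\in U(b)$ for some disjunct $\delta(b)$. By (3), the Σ-sentence $b\in E_M(\bar a_1,\dots,\bar a_r)$ is true, so it is provable by (Σ2). The hypothesis gives $\bar a_i\subseteq X_i$, and (Σ1) gives the conclusion.

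It remains to show strictness. A closed formula of [RD] at type $\mathsf{Nat}$ contains no $\Rightarrow$. Its truth at a numeral depends only on the finitely many values reachable from that numeral by modalities, say $N$ of them. On these values every iteration is monotone, and so is stationary after $N$ steps. Every quantifier can therefore be bounded by $N$, and the set of numerals satisfying the formula is decidable.

In contrast, let $c(n)$ be a primitive recursive code of the numeral $n$, and write the halting set as $\{n:\exists j\ h(n,j)=0\}$ with $h$ primitive recursive. The positive formula $\exists n\exists j\,(h(n,j)=0\land\delta(c(n)))$ defines exactly the numerals in that set. ∎

## 7. Maximality: Theorem A(2) and A(3)

The Rice–Shapiro theorem for effective domains does not apply directly, because FPC does not define every computable element of the Scott model. The next lemma supplies definable approximations whose values can be computed exactly.

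Let $c_n\in[\![\mathsf{Nat}]\!]$ be the $n$-th successor of $\bot$, and let $\infty=\sup_n c_n$. All these elements are definable.

**Lemma 8.** From a closed $M:\tau$ one can compute a closed $M^\sharp:\mathsf{Nat}\to\tau$ with $[\![M^\sharp]\!](\infty)=[\![M]\!]$, such that each $[\![M^\sharp]\!](c_n)$ is finite and has a code computable from $M$ and $n$.

*Proof.* Only finitely many types arise from a given type by taking components and unfolding [Pi, Chapter 21]. So simultaneous recursion defines terms $r^\tau:\mathsf{Nat}\to\tau\to\tau$ for which the maps $r_n^\tau=[\![r^\tau]\!](c_n)$ satisfy $r_0^\tau=\bot$ and

$$
\begin{gathered}
r^1_{n+1}=\mathrm{id},\qquad r_{n+1}^{\sigma\times\tau}=r^\sigma_n\times r^\tau_n,\qquad r_{n+1}^{\sigma+\tau}=r^\sigma_n+r^\tau_n,\\
r_{n+1}^{\sigma\to\tau}(f)=r_n^\tau\circ f\circ r_n^\sigma,\qquad r_{n+1}^{\mathrm{rec}\,\alpha.\tau}=\mathsf{fold}\circ r_n\circ\mathsf{unfold}.
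\end{gathered}
$$

By induction on $n$, the map $r_n$ is idempotent and below the identity, and its image $R_n$ is a finite set of finite elements that we can list by codes. At a function type, $R_{n+1}$ consists of the joins $\bigvee_{d\in R_n^\sigma}(d\searrow h(d))$ for monotone $h:R_n^\sigma\to R_n^\tau$. Since $r_n(x)$ is the greatest element of $R_n$ below $x$, Lemma 1 makes $r_n$ computable on finite elements.

Induction along the definition of $U(a)$ shows that $r_n(U(a))\subseteq U(a)$ for all large $n$. Every finite element has a code, so $\sup_nr_n=\mathrm{id}$.

Let $M^\sharp=\lambda c.M'$, where $M'$ is obtained by wrapping every subterm of $M$, including $M$ itself, in $r\,c$. At $c=\infty$ every wrapper is the identity.

At $c=c_n$ every wrapped subterm takes its values in $R_n$. For $n=0$ the value is $\bot$. For $n>0$ we compute the value, at any environment of finite elements, by recursion on the subterm. For an abstraction, it suffices to evaluate the body on the finite set $R_{n-1}$. For a fixpoint, the iteration from $\bot$ stays in $R_n$, so it becomes stationary, and we can detect when. All other cases follow from Lemma 1. ∎

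**Proof of Theorem A(2).** If $\varphi$ is closed and positive, then $\mathrm{Prog}([\![\varphi]\!])$ is c.e., by A(1) and soundness.

Conversely, let $P$ be upward closed with $\mathrm{Prog}(P)$ c.e. We claim that $[\![M]\!]\in P$ implies $[\![M^\sharp]\!](c_n)\in P$ for some $n$.

Let $L_e:\mathsf{Nat}$ be a program that emits one successor for each step of Turing machine $e$, and diverges when that machine halts. It denotes some $c_n$ if the machine halts, and $\infty$ otherwise. If the claim failed for $M$, then $M^\sharp L_e\in\mathrm{Prog}(P)$ would hold exactly when machine $e$ does not halt. This is impossible, since $\mathrm{Prog}(P)$ is c.e.

Let $Q$ be the set of codes given by Lemma 8 for the pairs $(M,n)$ with $[\![M^\sharp]\!](c_n)\in P$. This set is c.e., say $Q=\{a:\exists j\ q(a,j)=0\}$ with $q$ primitive recursive. Put
$$\varphi=\exists a\exists j\,(q(a,j)=0\land\delta(a)).$$
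Upward closure gives $[\![\varphi]\!]\subseteq P$. The claim gives $\mathrm{Prog}(P)\subseteq\mathrm{Prog}([\![\varphi]\!])$. ∎

**Proof of Theorem A(3).** Let $W(e,b)$ be the usual universal $\Sigma^0_1$ formula. From a closed $M$ we can compute an index $e(M)$ such that $\mathsf Z_2$ proves $E_M=\{b:W(e(M),b)\}$. Let the Σ-formula $Q(e)$ define the c.e. set $\{e(M):M\in\mathrm{Prog}(P)\}$, and put
$$\varphi=\exists e\,\big(Q(e)\land[\{b:W(e,b)\}]\big).$$
By (3), $[\![\varphi]\!]\subseteq P$. If $[\![M]\!]\in P$, then $Q(e(M))$ is provable, so $\vdash[E_M]\to\varphi$. Proposition 5 then derives $\vdash M:\varphi$. Soundness closes the cycle of implications. ∎

## 8. Lower bounds: Theorem C

FPC can compute every partial computable function on numerals, also with streams of numerals as oracles. In this section we identify programs with their denotations.

**Proof of C(1).** Let $M_e$ run machine $e$ on the inputs $0,1,2,\dots$ in turn, emitting true after each run terminates. Each of $\Box\mathsf t$ and $\Box\Diamond\mathsf t$ holds of $M_e$ exactly when machine $e$ is total. Totality is $\Pi^0_2$-complete. ∎

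**Proof of C(2).** The inputs satisfying the assumption are exactly the streams
$$\mathsf{false}^{n_0}\,\mathsf{true}\ \mathsf{false}^{n_1}\,\mathsf{true}\cdots .$$
Given a primitive recursive tree $T\subseteq\mathbb N^*$, let $M_T$ read blocks until $(n_0,\dots,n_j)\notin T$, and then return the constantly true stream. The judgement is sound exactly when $T$ is well-founded, which is a $\Pi^1_1$-complete condition. The upper bound is B(3). ∎

**Proof of C(3).** The upper bound is B(2). For the lower bound, let $\mathcal N=[\![\Box\langle\mathsf{hd}\rangle\mathsf{tot}]\!]$, a copy of Baire space. Define types $\rho_k$ and formulae $\theta_k$ by

$$
\begin{aligned}
\rho_0&=1,&\rho_{k+1}&=\mathsf{Stream}\,\mathsf{Nat}\times(\rho_k\to\mathsf{Nat}),\\
\theta_0&=\mathsf{True},&\theta_{k+1}&=\langle\pi_1\rangle\Box\langle\mathsf{hd}\rangle\mathsf{tot}\land\langle\pi_2\rangle(\theta_k\Rightarrow\mathsf{tot}).
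\end{aligned}
$$

Put $T_k=[\![\theta_k]\!]$. Let $z$ range over tuples of numerals and elements of $\mathcal N$, and let $i,n$ range over numerals.

A predicate $S(z)$ has *level* $0$ if it is $\Sigma^0_1$. It has level $k+1$ if it has the form $\forall\beta\in\mathcal N\ \neg S_0(z,\beta)$ with $S_0$ of level $k$. By the normal form theorem, every $\Pi^1_k$ predicate with $k\geq1$ has level $k+1$, effectively.

*Claim.* From a predicate $S$ of level $k$ one can compute programs $R$ and $g$ such that, for every $z$:

* (i) $R\,z\,x\,n\in\{\mathsf{true},\mathsf{false}\}$ for all $x\in T_k$ and $n$, and $g\,z\,i\in T_k$ for all $i$.
* (ii) If $S(z)$ holds, then every $x\in T_k$ has an $n$ with $R\,z\,x\,n=\mathsf{true}$.
* (iii) If $S(z)$ fails, there is an $x\in T_k$ such that $R\,z\,x\,n=\mathsf{false}$ for all $n$, and every Scott-open neighbourhood of $x$ contains some $g\,z\,i$.

Given $R$, define a program $\mathsf{search}\ z\ c\ x$. It tests $R\,z\,x\,n$ for $n=0,1,\dots$, removing one successor from $c:\mathsf{Nat}$ before each test. It returns the first successful $n$, or returns $0$ if $c$ reaches zero. By (i), it returns a numeral whenever $c$ is a numeral and $x\in T_k$. For $c=\infty$ it is unbounded search.

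We prove the claim by induction on $k$. At level $0$, let $R$ decide the matrix of $S$, ignoring $x$, and let $g$ be constantly $\top$. In (iii) take $x=\top$.

For the step, let $S'(z)$ be $\forall\beta\,\neg S(z,\beta)$, and take $R$, $g$ and $\mathsf{search}$ for $S$. Let $(s_i)$ be an effective list of the finite sequences of numerals. Define

$$
\begin{aligned}
R'\,z\,\langle\beta,F\rangle\,i&=\mathsf{not}\big(R\,(z,\beta)\,y\,(F\,y)\big),\quad\text{where }y=g\,(z,\beta)\,i,\\
g'\,z\,i&=\big\langle s_i0^\omega,\ \mathsf{search}\,(z,s_i0^\omega)\,|s_i|\big\rangle .
\end{aligned}
$$

Property (i) follows from (i) for $S$.

For (ii), suppose $S'(z)$ holds and $\langle\beta,F\rangle\in T_{k+1}$. Since $S(z,\beta)$ fails, there is an $x$ as in (iii) for $S$. The set
$$\{y:R\,(z,\beta)\,y\,(F\,y)=\mathsf{false}\}$$
is Scott-open. It contains $x$, because $F\,x$ is a numeral. So it contains some $g\,(z,\beta)\,i$, and $R'$ returns true at this $i$.

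For (iii), suppose $S(z,\beta)$ holds for some $\beta\in\mathcal N$. Put $F=\mathsf{search}\,(z,\beta)\,\infty$. By (ii) for $S$, for every $y\in T_k$ the value $F\,y$ is a numeral and $R\,(z,\beta)\,y\,(F\,y)=\mathsf{true}$. Hence $\langle\beta,F\rangle\in T_{k+1}$, and $R'$ returns false on it for every $i$.

The map $\Phi(\gamma,c)=\langle\gamma,\mathsf{search}\,(z,\gamma)\,c\rangle$ is continuous. Writing $\beta_j$ for the prefix of $\beta$ of length $j$, we get
$$\langle\beta,F\rangle=\sup_j\Phi(\beta_j\bot^\omega,c_j).$$
Every open neighbourhood of $\langle\beta,F\rangle$ therefore contains some $\Phi(\beta_j\bot^\omega,c_j)$. It then contains the larger element $\Phi(\beta_j0^\omega,j)$, which is a value of $g'\,z$. This proves the claim.

By (i)–(iii), for a numeral $e$, the predicate $S(e)$ holds exactly when
$$\vdash\mathsf{search}\ e\ \infty:\theta_k\Rightarrow\mathsf{tot}$$
is sound. Every sentence of second-order arithmetic can be put effectively into $\Pi^1_k$ form for some $k$. This gives the reduction. ∎

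By C(1), no effective sound system is complete for liveness, or even for negative conclusions in the logic of [RD]. By C(2), adding all true sentences of first-order arithmetic does not suffice for LTL specifications, since derivability would then be hyperarithmetical. By C(3), true second-order arithmetic is c.e. in any oracle that makes an effective system sound and complete for the unpolarised logic.

## 9. A liveness proof with no extra axiom

The opening example of [RD] is $\mathsf{count}=\mathsf{cnt}\ 0$, where $\mathsf{cnt}=\mathsf{fix}\,g.B$ and
$$B=\lambda n.\lambda x.\ \mathsf{if}\ \mathsf{hd}\,x\ \mathsf{then}\ g\,(1{+}n)\,(\mathsf{tl}\,x)\ \mathsf{else}\ n::g\,n\,(\mathsf{tl}\,x).$$
Put
$$I=\Box(\mathsf t\lor\mathsf f)\land\Box\Diamond\mathsf t\land\Box\Diamond\mathsf f,\qquad G(l)=\mathsf{tot}\land\nu^lp.\langle\mathsf s\rangle p,$$
so that $G(l)$ defines the numerals $\ge l$. We derive
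$$\vdash\mathsf{count}:I\Rightarrow\forall j\,\Diamond\langle\mathsf{hd}\rangle G(j).$$
This says that a total input with infinitely many trues and infinitely many falses yields arbitrarily large outputs. Neither side of this implication is a formula of [RD] (see their Remark 3.4).

Axioms (I) and (M1)–(M3) prove
$$I\to(\mathsf t\lor\mathsf f)\land\bigcirc I\land\Diamond\mathsf t\land\Diamond\mathsf f,\qquad \neg(\mathsf t\land\mathsf f),\qquad \langle\mathsf s\rangle G(l)\to G(l+1),$$
as well as $\varphi\lor\bigcirc\Diamond\varphi\to\Diamond\varphi$. Induction on $l$ proves $\mathsf A(\nu^{l+1}p.\langle\mathsf s\rangle p\to\nu^lp.\langle\mathsf s\rangle p)$, and hence $G(l+1)\to G(l)$. Let
$$\Theta(j,\chi)=\forall l\,\Big(G(l)\Rightarrow\big((I\land\chi)\Rightarrow\Diamond\langle\mathsf{hd}\rangle G(l+j)\big)\Big).$$

Case analysis on a disjunction in the context is derivable from (∃), (Split) and (Sub), by writing $\psi_1\lor\psi_2$ as $\exists i\,((i=0\land\psi_1)\lor(i\neq0\land\psi_2))$. Splitting on $\mathsf t\lor\mathsf f$ and applying the term rules gives

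$$
\begin{aligned}
g:\Theta(0,\Diamond^k\mathsf f)&\vdash B:\Theta(0,\Diamond^{k+1}\mathsf f),\\
g:\Theta(j,\mathsf{True})\land\Theta(j+1,\Diamond^k\mathsf t)&\vdash B:\Theta(j+1,\Diamond^{k+1}\mathsf t).
\end{aligned}
$$

In the first judgement, a false head outputs $n$ at once, and a true head uses the hypothesis on the tail. In the second, a true head uses $\Theta(j,\mathsf{True})$ at $l+1$, and a false head uses the other conjunct on the tail.

Rules Fix and (∀) assign both resulting implications to $\mathsf{cnt}$, for all $j$ and $k$. For $\chi\in\{\mathsf t,\mathsf f\}$, axioms (I), (F1) and (F2) prove
$$\Theta(j,\Diamond^0\chi)\qquad\text{and}\qquad(\forall k\,\Theta(j,\Diamond^k\chi))\to\Theta(j,\mathsf{True}).$$
Induction on $j$, with an inner induction on $k$, now gives $\mathsf{cnt}:\forall j\,\Theta(j,\mathsf{True})$ by (∧) and (Sub). Take $l=0$, move $\forall j$ inward by (F2), and apply the result to $0:G(0)$. This is the required judgement.
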